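\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\pf}{\noindent{\sl Proof.~}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\step}[2]{\smallskip\noindent$\bullet$~\textsc{Step #1.} \textit{#2.}}

\begin{document}

\title{\textbf{Dipole Solutions and Large Time Behaviour\\ for Fractional Nonlinear Diffusion\\ in Cones and Exterior Domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large time behaviour of the equation $\partial_tu+(-\Delta)^s(u^m)=0$, $m\ne1$, with zero exterior data in an open cone $\Gamma\subset\RR^d$. No regularity of the cone is assumed. Let $H$ be the positive $s$-harmonic function of $\Gamma$ and $\gamma$ its degree. A dipole solution, which issues from the vertex with a prescribed moment $\int uH$, exists if and only if $m>1-2s/(d+\gamma)$. It is then unique and self-similar, and it attracts every solution with the same moment, of any sign. For bounded nonnegative data with bounded support we prove pointwise two-sided estimates with a power rate. Finally, we find the far field and near field limits in subdomains of the cone, in particular in exterior domains.
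\end{abstract}

\tableofcontents

\section{Introduction}

We study the Dirichlet problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\partial_tu+(-\Delta)^s(u^m)=0&\mbox{in }(0,\infty)\times\Omega,\\
u=0&\mbox{in }(0,\infty)\times(\RR^d\setminus\Omega),\\
u(0,\cdot)=u_0&\mbox{in }\Omega,
\end{array}\right.
\end{equation}
in an unbounded open set $\Omega$. Here $0<s<1$, $m>0$, $m\neq1$ and $u^m=|u|^{m-1}u$. The model domains are the half-space and the exterior of a compact set. The central case is $\Omega=\Gamma$, a nonempty open cone with vertex at the origin, which may be disconnected or have a rough boundary. We assume throughout that $d>2s$ or that $\Gamma$ is a half-line. This only leaves out the cones $\RR$ and $\RR\setminus\{0\}$ when $s\ge1/2$. By a solution we mean the semigroup solution, whose construction is recalled in Appendix \ref{app.semi}.

For $s=1$ the large time behaviour in such domains is a classical subject. On the half-line it is given by the dipole of Barenblatt and Zel'dovich \cite{BZ}, as shown by Kamin and V\'azquez \cite{KV}. The half-space is due to Hulshof and V\'azquez \cite{HV}, and exterior domains are treated in \cite{BQV,GG,CQW}.

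For $s<1$ the nonlinear theory covers two situations. In the whole space, V\'azquez \cite{Vaz} constructed the Barenblatt solutions and proved that they are attractors, building on \cite{DPQRV}. In bounded domains there is a detailed theory of estimates, regularity and asymptotics, see \cite{BSV,BV2,BII,HJX}. Well-posedness is known in much greater generality \cite{Chang}. As far as we know, the asymptotic problem has remained open for unbounded domains with a boundary. Even the existence of a dipole on the half-line was not known. The purpose of this paper is to solve that problem in cones and exterior domains.

Our starting point is the weighted $\LL^1$ method of Bonforte and V\'azquez \cite{BV}, a nonlocal version of the estimates of Herrero and Pierre \cite{HP}. One tests the equation against a rescaled weight whose fractional Laplacian is controlled by a power of the weight, closes the inequality by H\"older, and then lets the radius vary. The radial weights of \cite{BV} do not see a boundary, so we use Green potentials, in the spirit of the Riesz potential employed in \cite[Section 5]{BV}. The resulting estimates identify the conserved quantity, the critical exponent and the space in which the flow contracts. To them we add a sweeping argument, which shows that two solutions with the same moment differ by little more than a time delay. The comparison of potentials on which it rests goes back to Pierre \cite{Pierre}, and was used by Kim and McCann \cite{KM} to obtain rates for the standard fast diffusion equation.

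\medskip
\noindent\textbf{Outline of the paper and main results.}
By a theorem of Ba\~nuelos and Bogdan \cite{BB}, the cone carries a positive $s$-harmonic function $H$ that vanishes outside $\Gamma$ and is homogeneous of degree $\gamma\in[0,2s)$. We put
\[
N=d+\gamma,\qquad m_\Gamma=\frac{N-2s}{N}\in(0,1),\qquad \|f\|_H=\int_\Gamma|f|H\rd x,\qquad \LL^1_H=\LL^1(\Gamma,H\rd x),
\]
and call $\int fH$ the \textsl{moment} of $f$. A \textsl{dipole solution} with moment $A>0$ is a nonnegative function $U:(0,\infty)\to\LL^1_H$ such that $U(\tau+\cdot)$ is a solution in $\Gamma$ for every $\tau>0$, and
\begin{equation}\label{dipole}
\lim_{t\to0}\int U(t)H=A,\qquad \lim_{t\to0}\int_{|x|>r}U(t)H=0\quad\mbox{for all }r>0 .
\end{equation}

Section \ref{s.weight} contains the weighted estimates and the conservation of the moment for $m>m_\Gamma$. Section \ref{s.upper} gives upper bounds and deals with the very fast range: there are no dipoles if $m\le m_\Gamma$, and solutions with bounded data of bounded support vanish in finite time if $m<m_\Gamma$. In the half-space $H=(x_d)_+^s$, so that $m_\Gamma=(d-s)/(d+s)$. This is larger than the whole space exponent $(d-2s)/d$.

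Section \ref{s.comp} is the core of the paper. It compares pointwise two solutions with the same moment. From this we deduce in Section \ref{s.dipole} that for every $m>m_\Gamma$ and $A>0$ there is exactly one dipole $U_A$, and that it is self-similar (Theorem \ref{t.dipole}).

In Section \ref{s.asym} we prove that $\|u(t)-U_A(t)\|_H\to0$ for every $u_0\in\LL^1_H$ with moment $A$, whatever its sign. For bounded nonnegative data with bounded support, $u$ is trapped up to the boundary between two dipoles that approach each other at a power rate (Theorem \ref{t.asym}).

Section \ref{s.ext} treats open subsets of $\Gamma$. Theorem \ref{t.ext} gives the far field and the near field limits, and the choice $\Gamma=\RR^d$ covers exterior domains. The Appendix collects definitions and technical proofs. We do not determine the optimal rate of convergence, nor the asymptotic profiles for $m\le m_\Gamma$.

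\medskip
\noindent{\sc About the linear equation.} For $m=1$ and fat cones, the self-similar solution and the asymptotic behaviour were obtained in \cite{BPW,BKLP} from heat kernel estimates. Those papers are the closest antecedent of ours, but their tools have no counterpart for $m\ne1$. Conversely, our proofs rely on the monotonicity \eqref{BC}, which is void for $m=1$.

\medskip
\noindent{\sc Notations.} We fix the exponents
\[
\mu=N(m-1)+2s,\qquad \beta=1/\mu,\qquad \theta=2s-\gamma>0,\qquad \sigma=d+2\gamma-2s>0 .
\]
Note that $\theta+\sigma=N$, and that $\mu>0$ exactly when $m>m_\Gamma$. We write $\Gamma_r=\Gamma\cap B_r$, and $J(z)=c_{d,s}|z|^{-d-2s}$ for the kernel of $(-\Delta)^s$. The Green operators of $\Omega$, $\Gamma$ and $\Gamma_r$ are $G_\Omega$, $G$ and $G_r$. The Poisson kernel of $\Gamma_r$ and the Poisson integral are
\[
P_r(x,z)=\int G_r(x,y)J(y-z)\rd y,\qquad P_rf(x)=\int_{\Gamma\setminus B_r}P_r(x,z)f(z)\rd z,\qquad x\in\Gamma_r .
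\]
Functions are extended by zero outside their domain, and inequalities between solutions hold almost everywhere. The constants $c,C>0$ depend on $d,s,m,\Gamma,H$, and on the further quantities indicated in each statement.

\section{Weighted $\LL^1$ estimates in a cone}\label{s.weight}

We begin with two technical results, both proved in the Appendix. The first one describes the linear problem near the vertex and at infinity.

\begin{lem}\label{l.green}
There are $c_\Gamma>0$ and $\nu\in(0,\theta)$ such that, with $K(x):=c_\Gamma|x|^{-\sigma}H(x)$, the following holds.

\noindent{\rm(i)} In $\Gamma_r$ we have $G_r1\le Cr^\theta H$ and $cr^{-\sigma}H\le P_rK\le Cr^{-\sigma}H$.

\noindent{\rm(ii)} If $f\ge0$ is finite and satisfies $f=P_Rf$ in $\Gamma_R$, then for $r\le R/2$
\[
\sup_{\Gamma_r}\frac fH\le\big(1+C(r/R)^\nu\big)\inf_{\Gamma_r}\frac fH .
\]
{\rm(iii)} If $|y|\le|x|/8$, then $G(x,y)/(K(x)H(y))$ and its inverse are at most $1+C(|y|/|x|)^\nu$.

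\noindent{\rm(iv)} $G\chi_{\Gamma_1}\le C\min\{H,K\}$ in $\Gamma$.
\end{lem}

The second one lists the basic properties of the flow. Excessive functions are the increasing limits of Green potentials of nonnegative functions. They include the constant $1$ and the nonnegative $s$-harmonic functions.

\begin{prop}\label{p.semi}
Let $u,v$ be solutions in an open set $\Omega\subset\Gamma$, with data in $\LL^1\cap\LL^\infty$.

\noindent{\rm(a)} We have $\|u(t)\|_\infty\le\|u_0\|_\infty$, and for $0\le\tau\le t$
\begin{equation}\label{dual}
G_\Omega u(t)+\int_\tau^tu^m\rd t'=G_\Omega u(\tau).
\end{equation}
{\rm(b)} $\int(u(t)-v(t))_+\psi\le\int(u_0-v_0)_+\psi$ for every $\psi$ excessive in $\Omega$.

\noindent{\rm(c)} If $G_\Omega u_0\le G_\Omega v_0$, then $G_\Omega u(t)\le G_\Omega v(t)$ for all $t>0$.

\noindent{\rm(d)} For $\lambda>0$, the solution with datum $\lambda u_0$ is $u_\lambda(t):=\lambda u(\lambda^{m-1}t)$. If $u_0\ge0$, the solution increases with the domain.

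\noindent{\rm(e)} If $\Omega=\Gamma$ and $u_0$ has bounded support, then
\[
\int_0^\infty\!\!\iint\chi_{\{u(t,x)>0\}}\,H(x)\,u_-(t,y)^m\,J(x-y)\rd x\rd y\rd t\le\|u_0\|_H .
\]
\end{prop}

By (b), the flow in $\Gamma$ extends to an order preserving contraction semigroup on $\LL^1_H$. Identity \eqref{dual} persists for nonnegative data in $\LL^1_H$, by monotone convergence. If $u_0\ge0$, then $u_\lambda(t)$ is nondecreasing in $\lambda$. This is the B\'enilan--Crandall estimate \cite{BCr}, and it gives
\begin{equation}\label{BC}
u(\lambda^{m-1}t)\ge\lambda^{-1}u(t)\quad\mbox{if }\lambda\ge1,\qquad u(\lambda^{m-1}t)\le\lambda^{-1}u(t)\quad\mbox{if }\lambda\le1 .
\end{equation}
In the cone, the scaling $\TT_ku(t,x)=k^Nu(k^\mu t,kx)$ maps solutions to solutions. It preserves the moment and the norm of $\LL^1_H$.

We can now choose the weight. Fix $0\le\rho\in C_c^\infty(\Gamma\setminus\{0\})$ with $\int\rho K=1$, and put
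\[
\varphi=G\rho,\qquad\rho_R(x)=R^{-\theta}\rho(x/R),\qquad\varphi_R(x)=G\rho_R(x)=R^\gamma\varphi(x/R).
\]
Lemma \ref{l.green} (iii) and (iv) give
\begin{equation}\label{phi}
\varphi_R\le C\min\{H,R^\sigma K\},\qquad\frac{\varphi_R(x)}{H(x)}\to1\quad\mbox{as }\frac{|x|}R\to0 .
\end{equation}

\begin{thm}[Weighted $\LL^1$ estimates]\label{t.weight}
Let $u$ be a solution in $\Gamma$ with $u_0\in\LL^1_H$.

\noindent{\rm(i)} If $m<1$ and $u_0\ge0$, then for all $R>0$ and $0\le\tau\le t$
\begin{equation}\label{HP}
\left(\int u(\tau)\varphi_R\right)^{1-m}\le\left(\int u(t)\varphi_R\right)^{1-m}+\frac{C_1(t-\tau)}{R^{\mu}} .
\end{equation}
{\rm(ii)} If $m>m_\Gamma$, then $\int u(t)H=\int u_0H$ for all $t>0$.
\end{thm}

\pf \step1{A differential inequality} Let $Y(t)=\int u(t)\varphi_R$. Testing \eqref{dual} with $\rho_R$ shows that $Y$ is absolutely continuous and $Y'=-\int u^m\rho_R$. Since $\varphi\ge c$ on the support of $\rho$, H\"older's inequality gives, for $m<1$ and $u\ge0$,
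\begin{equation}\label{holder}
\int u^m\rho_R\le Y^m\left(\int\rho_R^{\frac1{1-m}}\varphi_R^{-\frac m{1-m}}\right)^{1-m}=CY^mR^{-\theta-\gamma m+d(1-m)}=CY^mR^{-\mu}.
\end{equation}
Integration in time proves \eqref{HP}.

\step2{Large radii} By density we may take $u_0$ bounded with bounded support. Let $\bar u\ge|u|$ be the solution with datum $|u_0|$. We claim that
\begin{equation}\label{flux}
\lim_{R\to\infty}\int_0^t\!\!\int\bar u^m\rho_R=0 .
\end{equation}
If $m_\Gamma<m<1$, this follows from \eqref{holder}, because $\mu>0$ and $\int\bar u\varphi_R\le C\|u_0\|_H$. If $m>1$, the inner integral is at most $CR^{-\theta}\|u_0\|_\infty^{m-1}\|u_0\|_1$. Hence $Y(t)-Y(0)\to0$ as $R\to\infty$, and (ii) follows from \eqref{phi} by dominated convergence.\qed

\section{Upper bounds and the very fast diffusion range}\label{s.upper}

There is no need for a smoothing effect valid in all of $\LL^1_H$. It is enough to work in the classes
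\[
\DD_\Lambda=\{0\le f\in\LL^1\cap\LL^\infty(\Gamma):\ Gf\le\Lambda K\},\qquad\Lambda>0 .
\]
Each of them is invariant under the flow, by \eqref{dual}, and under the scaling $\TT_k$. By Lemma \ref{l.green} (iv), every bounded nonnegative function with bounded support belongs to some $\DD_\Lambda$. The next proof adapts the Green function technique of \cite{BV2,BII}.

\begin{thm}[Upper bounds]\label{t.upper}
Let $m>m_\Gamma$ and $u_0\in\DD_\Lambda$. Then for all $t>0$
\begin{equation}\label{upper}
\|u(t)\|_\infty\le Ct^{-N\beta},\qquad t\,u^m(t)+Gu(t)\le C\min\{K,\,t^{-\sigma\beta}H\}.
\end{equation}
The constant depends on $u_0$ only through $\Lambda$.
\end{thm}

\pf \step1{An interpolation inequality} Let $0\not\equiv f\in\DD_\Lambda$ and define $r$ by $r^{-N}=\|f\|_\infty$. In $\Gamma_r$, Lemma \ref{l.green} (i) gives
\[
Gf=G_rf+P_r(Gf)\le C\big(r^{\theta-N}+r^{-\sigma}\big)H\le Cr^{-\sigma}H .
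\]
Outside $\Gamma_r$ the same bound follows from $Gf\le\Lambda K$. Since $H\le C|x|^\gamma$ and $K\le C|x|^{2s-N}$, we also have $\min\{r^{-\sigma}H,K\}\le Cr^{2s-N}$. Therefore
\begin{equation}\label{interp}
Gf\le C\|f\|_\infty^{\sigma/N}H,\qquad\|Gf\|_\infty\le C\|f\|_\infty^{m_\Gamma}.
\end{equation}

\step2{Closing the estimate} By \eqref{BC}, $u(t')\ge c\,u(t)$ for $t'$ in a subinterval of $[t/2,2t]$ of length $ct$. Then \eqref{dual} yields
\begin{equation}\label{point}
t\,u^m(t)\le C\,Gu(t/2).
\end{equation}
Put $y(t)=t^{N\beta}\|u(t)\|_\infty$, which is bounded on bounded intervals. Since $N\beta(m-m_\Gamma)=1$, \eqref{interp} and \eqref{point} give $y(t)^m\le Cy(t/2)^{m_\Gamma}$. Taking the supremum over $(0,T)$ and using $m>m_\Gamma$, we get $y\le C$. The remaining bounds follow from \eqref{interp} and \eqref{point}.\qed

\begin{thm}[Very fast diffusion]\label{t.fast}
If $0<m\le m_\Gamma$, there is no dipole solution. If $0<m<m_\Gamma$, every solution in $\Gamma$ with bounded datum of bounded support vanishes in finite time.
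\end{thm}

\pf \step1{Nonexistence} Let $U$ be a dipole with moment $A$. By \eqref{dipole} and \eqref{phi}, $\int U(\tau)\varphi_R\to A$ as $\tau\to0$. Since $\mu\le0$, estimate \eqref{HP} gives
\[
A^{1-m}\le\left(\int U(t)\varphi_R\right)^{1-m}+C_1t\qquad\mbox{for all }R\le1 .
\]
As $R\to0$ the integral tends to zero, by \eqref{phi} and dominated convergence. This is absurd for small $t$.

\step2{Extinction} By comparison we may assume $u_0\in\DD_\Lambda$. Inequalities \eqref{interp} and \eqref{point} hold for every $m\ne1$. Restarting the solution at time $\tau$, they give $\|u(\tau+t)\|_\infty^m\le Ct^{-1}\|u(\tau)\|_\infty^{m_\Gamma}$. So the supremum is halved after a time $C\|u(\tau)\|_\infty^{m_\Gamma-m}$. The successive halving times are bounded by a convergent geometric series.\qed

\section{Pointwise comparison of solutions with the same moment}\label{s.comp}

From now on $m>m_\Gamma$. We first show that a time delay between potentials implies a pointwise inequality between solutions.

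\begin{lem}\label{l.delay}
Let $u,v\ge0$ be solutions in $\Gamma$ with data in $\LL^1\cap\LL^\infty$. Assume that $Gu(T)\le Gv_0$ and $Gv(T)\le Gu_0$ for some $T>0$. There are $C,\delta_0>0$, depending only on $m$, such that
\[
u(t)\le(1+C\delta)\,v_{1+C\delta}(t)\qquad\mbox{whenever }\delta:=\sqrt{T/t}\le\delta_0 .
\]
\end{lem}

\pf By Proposition \ref{p.semi} (c), $Gu(\tau+T)\le Gv(\tau)$ and $Gv(\tau+T)\le Gu(\tau)$ for all $\tau\ge0$. Hence, for $T\le a<b$,
\begin{equation}\label{delay}
\int_a^bu^m=Gu(a)-Gu(b)\le Gv(a-T)-Gv(b+T)=\int_{a-T}^{b+T}v^m .
\end{equation}
Take $[a,b]=\{\lambda^{m-1}t:1\le\lambda\le1+\delta\}$. Its length is comparable to $\delta t$, and on it $u\ge u(t)/(1+\delta)$ by \eqref{BC}. Since $T=\delta^2t$, the interval $[a-T,b+T]$ has length at most $(1+C\delta)(b-a)$. Each of its points has the form $\lambda^{m-1}t$ with $|\lambda-1|\le C\delta$, and
\[
v(\lambda^{m-1}t)=\lambda^{-1}v_\lambda(t)\le(1+C\delta)\,v_{1+C\delta}(t).
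\]
Inserting these bounds in \eqref{delay} proves the lemma.\qed

\begin{thm}[Comparison for large times]\label{t.comp}
Let $u_0,v_0\in\DD_\Lambda$ vanish outside $\Gamma_1$ and have moment $1$. Put $\kappa=\nu/(\mu+2\nu)$. Then for $t\ge t_0$
\begin{equation}\label{comp}
u(t)\le\lambda\,v_\lambda(t)\quad\mbox{with }\lambda=1+Ct^{-\kappa},\qquad\mbox{and}\qquad\|u(t)-v(t)\|_H\le Ct^{-\kappa}.
\end{equation}
The constants $C$ and $t_0$ depend on the data only through $\Lambda$.
\end{thm}

\noindent\textbf{Remark.} The constants do not depend on the $\LL^\infty$ norms of the data. This allows us to concentrate the data at the vertex in the next section.

\medskip
\pf We construct a solution above $u$ that is related to a slightly larger version of $v$ as in Lemma \ref{l.delay}. Let $R\ge4$, to be chosen at the end.

\step1{Sweeping the data out of a ball} For $f$ bounded and vanishing outside $\Gamma_1$, and $z\in\Gamma$, define
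\[
P_r^*f(z)=\chi_{\{|z|>r\}}\int P_r(x,z)f(x)\rd x,\qquad Qf=\frac1R\int_R^{2R}P_r^*f\rd r .
\]
We have $\|P_r^*f\|_1\le\|f\|_1$. Comparison with the Poisson kernel of the ball gives $P_r(x,z)\le C(|z|/r-1)^{-s}|z|^{-d}$ for $|x|\le r/2$. Since $s<1$, the average $Qf$ is bounded, so $Qf\in\LL^1\cap\LL^\infty$. Moreover, \eqref{markov} gives $GP_r^*f=Gf-G_rf$, that is,
\begin{equation}\label{sweep}
GQf=Gf-\widetilde Gf,\qquad\widetilde G:=\frac1R\int_R^{2R}G_r\rd r .
\end{equation}

Let $g\ge0$ be a bounded function on $\Gamma\setminus B_r$, with $r\ge R$. By Lemma \ref{l.green} (ii) and the equality of the moments,
\[
\int g\,P_r^*u_0=\int u_0\,P_rg\le\sup_{\Gamma_1}\frac{P_rg}H\le\lambda_1\inf_{\Gamma_1}\frac{P_rg}H\le\lambda_1\int g\,P_r^*v_0,\qquad\lambda_1:=1+CR^{-\nu}.
\]
Thus $Qu_0\le\lambda_1Qv_0$, and the datum
\[
w_0:=u_0+Q(\lambda_1v_0-u_0)\in\LL^1\cap\LL^\infty
\]
satisfies $w_0\ge u_0$. Its solution $w$ lies above $u$.

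\step2{A common lower bound for the potentials} Let $E=\lambda_1GQv_0$. By \eqref{sweep},
\begin{equation}\label{common}
Gw_0=E+\widetilde Gu_0,\qquad G(\lambda_1v_0)=E+\lambda_1\widetilde Gv_0 .
\end{equation}
Both potentials are at least $E$, and both equal $E$ outside $B_{2R}$. By Lemma \ref{l.green} (iii), $Gv_0\ge cK$ outside $B_{2R}$. Then part (i) of the same lemma gives
\begin{equation}\label{Elow}
E\ge Gv_0-G_{2R}v_0=P_{2R}(Gv_0)\ge cR^{-\sigma}H\qquad\mbox{in }\Gamma_{2R}.
\end{equation}

\step3{The time delay} Let $\bar u$ be the solution with datum $\bar u_0=u_0+\lambda_1v_0\in\DD_{C\Lambda}$. Both potentials in \eqref{common} are at most $G\bar u_0$. By Proposition \ref{p.semi} (c) and Theorem \ref{t.upper},
\[
\max\{Gw(T),\,Gv_{\lambda_1}(T)\}\le G\bar u(T)\le CT^{-\sigma\beta}H .
\]
Take $T=C_2R^\mu$, with $C_2$ so large that the right-hand side is at most $E$ in $\Gamma_{2R}$. This is possible by \eqref{Elow}. Outside $B_{2R}$, the left-hand side is also at most $E$, because potentials of nonnegative solutions decrease in time. Consequently, in all of $\Gamma$,
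\[
Gw(T)\le E\le G(\lambda_1v_0),\qquad Gv_{\lambda_1}(T)\le E\le Gw_0 .
\]

\step4{Choice of the radius} Lemma \ref{l.delay}, applied to $w$ and $v_{\lambda_1}$, gives
\[
u(t)\le w(t)\le(1+C\delta)\,v_{\lambda_1(1+C\delta)}(t),\qquad\delta=(C_2R^\mu/t)^{1/2}.
\]
Choose $R=t^{1/(\mu+2\nu)}$. Then $R^{-\nu}$ and $\delta$ are both of order $t^{-\kappa}$, and the conditions $R\ge4$, $\delta\le\delta_0$ hold for $t\ge t_0$. This proves the pointwise estimate. Finally, since $\lambda v_\lambda\ge v$ and moments are conserved,
\[
\|u(t)-v(t)\|_H=2\int(u(t)-v(t))_+H\le2\int\big(\lambda v_\lambda(t)-v(t)\big)H=2(\lambda^2-1).
\]
The proof is complete.\qed

\section{Existence and uniqueness of dipole solutions}\label{s.dipole}

\begin{thm}[Dipole solutions]\label{t.dipole}
Let $m>m_\Gamma$, $m\ne1$. For every $A>0$ there is exactly one dipole solution $U_A$ with moment $A$. We have $U_A(t)=A\,U_1(A^{m-1}t)$ and
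\[
U_1(t,x)=t^{-N\beta}F(x\,t^{-\beta}),\qquad\int FH=1,\qquad 0\le F^m\le C\min\{H,K\}.
\]
\end{thm}

\pf By Proposition \ref{p.semi} (d) it suffices to treat $A=1$.

\step1{Existence} Fix a bounded $v_0\ge0$ that vanishes outside $\Gamma_1$ and has moment $1$, say $v_0\in\DD_{\Lambda_0}$. For $k\ge1$ the datum of $\TT_kv$ has the same properties, with the same $\Lambda_0$. If $k'\ge k$ and $k^\mu t\ge t_0$, Theorem \ref{t.comp} gives
\[
\|\TT_{k'}v(t)-\TT_kv(t)\|_H=\|\TT_{k'/k}v(k^\mu t)-v(k^\mu t)\|_H\le C(k^\mu t)^{-\kappa}.
\]
Hence $\TT_kv(t)$ converges in $\LL^1_H$, as $k\to\infty$, to a function $U(t)\ge0$ with moment $1$. By the contraction property, $U(\tau+\cdot)$ is a solution for each $\tau>0$. Clearly $\TT_kU=U$ for all $k>0$. This is the self-similar form, with $F=U(1)$, and it implies \eqref{dipole}. The bound on $F$ follows from \eqref{upper}.

We may also pass to the limit in \eqref{comp} and in the symmetric inequality. For every $u_0$ as in Theorem \ref{t.comp} and every $t\ge t_0$ we obtain
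\begin{equation}\label{compU}
u(t)\le\lambda^2U(\lambda^{m-1}t),\qquad U(t)\le\lambda^2u(\lambda^{m-1}t),\qquad\|u(t)-U(t)\|_H\le Ct^{-\kappa}.
\end{equation}
By monotonicity, the first two inequalities hold for every $\lambda\ge1+Ct^{-\kappa}$.

\step2{Uniqueness} Let $\widetilde U$ be a dipole with moment $1$, and let $0\le\zeta\in C_c^\infty(\Gamma\setminus\{0\})$. By Lemma \ref{l.green}, $G\zeta/H$ is bounded and tends to $\int\zeta K$ at the vertex. So \eqref{dipole} gives $\int\zeta\,G\widetilde U(\tau)\to\int\zeta K$ as $\tau\to0$. Since potentials decrease in time, $G\widetilde U(\tau)\le K$ for all $\tau>0$.

Fix $r>0$. By \eqref{dipole} we can choose $n_\tau<\infty$ and $a_\tau\to1$ so that the functions
\[
f_\tau=a_\tau\min\{\widetilde U(\tau),n_\tau\}\chi_{\Gamma_r}
\]
have moment $1$ and $\|f_\tau-\widetilde U(\tau)\|_H\to0$ as $\tau\to0$. For small $\tau$ they belong to $\DD_2$. Apply the last estimate in \eqref{compU}, rescaled by $\TT_r$, to the solution with datum $f_\tau$. Together with the contraction property it gives
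\[
\|\widetilde U(t)-U(t-\tau)\|_H\le\|\widetilde U(\tau)-f_\tau\|_H+C\Big(\frac{r^\mu}{t-\tau}\Big)^{\kappa}\qquad\mbox{if }t-\tau\ge t_0r^\mu ,
\]
with $C$ and $t_0$ independent of $r$ and $\tau$. Dilations act continuously on $\LL^1_H$, so $U$ is continuous in time. Letting $\tau\to0$ and then $r\to0$, we get $\widetilde U=U$.\qed

\noindent\textbf{Remarks.} (i) For $\Gamma=\RR^d$ and $H=1$ we recover the Barenblatt solutions of \cite{Vaz}.

\noindent(ii) We put $U_0=0$ and $U_{-A}=-U_A$. By construction $U_A$ is nondecreasing in $A$. Together with self-similarity this gives, for every fixed $T$,
\begin{equation}\label{shift}
\|U_A(t)-U_{A'}(t)\|_H=|A-A'|,\qquad\lim_{t\to\infty}\|U_A(t+T)-U_A(t)\|_H=0 .
\end{equation}

\section{Asymptotic behaviour in a cone}\label{s.asym}

\begin{thm}[Convergence to the dipole]\label{t.asym}
Let $m>m_\Gamma$, $m\neq1$. Let $u$ be the solution in $\Gamma$ with datum $u_0\in\LL^1_H$, of any sign, and let $A=\int u_0H$. Then
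\begin{equation}\label{conv}
\lim_{t\to\infty}\|u(t)-U_A(t)\|_H=0 .
\end{equation}
If moreover $u_0\not\equiv0$ is nonnegative, bounded and of bounded support, then for all large $t$
\begin{equation}\label{trap}
\lambda^{-1}U_{A/\lambda}(t)\le u(t)\le\lambda\,U_{\lambda A}(t)\quad\mbox{in }\Gamma,\qquad\lambda=1+Ct^{-\kappa},
\end{equation}
and $\|u(t)-U_A(t)\|_H\le Ct^{-\kappa}$. Here $C$ depends on $u_0$, while $\kappa>0$ depends only on $d,s,m,\Gamma$.
\end{thm}

\pf \step1{Nonnegative data} Let $u_0\ge0$ be bounded with bounded support. After replacing $u$ by $\TT_k(u_{1/A})$ with $k$ large, we are in the situation of \eqref{compU}. This gives the rate and the upper bound in \eqref{trap}. The lower bound is the second inequality of \eqref{compU} at time $\lambda^{1-m}t$, with a larger constant $C$. A general $0\le u_0\in\LL^1_H$ is a limit of such data with the same moment, and \eqref{conv} follows by contraction.

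\step2{One of the two signs disappears} By density and symmetry, let $u_0$ be bounded with bounded support and $A\ge0$. The quantities $\|u_\pm(t)\|_H$ are nonincreasing and their difference is $A$. We claim that $\|u_-(t)\|_H\to0$.

If not, $\|u_\pm(t)\|_H\ge a>0$ for all $t$. Let $\bar u\ge|u|$ be the solution with datum $|u_0|$, and put $r=t^\beta$. Then $\bar u(t)\le Cr^{-N}$ by Theorem \ref{t.upper}. By Step 1 there is a compact set $Z\subset\Gamma$ such that $\int_{\Gamma\setminus rZ}\bar u(t)H\le a/2$ for large $t$. Hence $\int_{rZ}u_\pm(t)H\ge a/2$, and therefore
\[
\int_{rZ}\chi_{\{u(t)>0\}}H\ge cr^N,\qquad\int_{rZ}u_-(t)^m\ge cr^{d-Nm}.
\]
For the second inequality we use $\int_{rZ}u_-(t)\ge cr^{-\gamma}$, together with Jensen's inequality if $m>1$ and with $u_-\le Cr^{-N}$ if $m<1$. Also $J(x-y)\ge cr^{-d-2s}$ for $x,y\in rZ$. So the double integral in Proposition \ref{p.semi} (e) is at least $cr^{N-Nm-2s}=c/t$. This is not integrable at infinity, a contradiction.

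\step3{Conclusion} Put $\varepsilon=\|u_-(T)\|_H$, and let $v$ be the solution with datum $u_+(T)$, whose moment is $A+\varepsilon$. Then $\|u(T+t)-v(t)\|_H\le\varepsilon$. By Step 1 and \eqref{shift}, $\limsup_{t\to\infty}\|u(t)-U_A(t)\|_H\le2\varepsilon$. Now let $T\to\infty$.\qed

\section{Exterior domains and subdomains of a cone}\label{s.ext}

Let $\Omega$ be any open subset of $\Gamma$. In the notation of Appendix \ref{app.pot}, define
\[
\Pi g(x)=\mathbb E_x\big[g(X_{\tau_\Omega});\,\tau_\Omega<\tau_\Gamma\big],\qquad x\in\Omega .
\]
This positive operator only involves the values of $g$ on $\Gamma\setminus\Omega$, and the strong Markov property gives
\begin{equation}\label{hunt}
G_\Omega f=Gf-\Pi(Gf)\qquad\mbox{in }\Omega .
\end{equation}
In particular $\Pi\varphi_R\le\varphi_R$, and $\Pi H\le H$ by Fatou's lemma. The relevant harmonic function of $\Omega$ is
\[
H_\Omega:=H-\Pi H\ge0 .
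\]
The functions $h_n=\Pi(H\chi_{\{|x|\ge n\}})$ are $s$-harmonic in $\Omega$ and decrease to zero, locally uniformly by Dini's theorem. By \eqref{phi} there is $R_n$ with $H\le2\varphi_{R_n}$ in $\Gamma_n$, whence
\begin{equation}\label{PiH}
\Pi H\le2\varphi_{R_n}+h_n .
\end{equation}
If $\Gamma\setminus\Omega$ is bounded,\ then $h_n=0$ for large $n$. In that case $H_\Omega/H\to1$ at infinity, so $H_\Omega>0$ in $\Omega$.

\begin{thm}[Far field and near field limits]\label{t.ext}
Let $m>m_\Gamma$, $m\ne1$. Let $u$ be the solution in $\Omega$ with a bounded datum $u_0\ge0$ of bounded support. Put $A=\int u_0H_\Omega$ and $b=\int K\,U_A(1)$. Then
\begin{equation}\label{far}
\lim_{t\to\infty}\|u(t)-U_A(t)\|_H=0,
\end{equation}
and
\begin{equation}\label{near}
\lim_{t\to\infty}t^{1+\sigma\beta}u^m(t,x)=\sigma\beta\,b\,H_\Omega(x)\qquad\mbox{locally uniformly in }\Omega .
\end{equation}
If $\Gamma\setminus\Omega$ is bounded, the error in \eqref{near} is $o(1)H(x)$, uniformly in every region $x\in\Omega$, $|x|\le r(t)=o(t^\beta)$.
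\end{thm}

\noindent\textbf{Remarks.} (i) Let $\Omega$ be the exterior of a compact set, with $\Gamma=\RR^d$ and $H=1$. Then $H_\Omega(x)$ is the probability that the stable process started at $x$ never hits the obstacle. The solution approaches the Barenblatt solution of mass $\int u_0H_\Omega$, and near the obstacle $t^{d\beta m}u^m$ tends to a multiple of $H_\Omega$. This is the nonlocal counterpart of the picture in \cite{BQV}.

\noindent(ii) Steps 3 and 4 below also apply to $U_1$ itself. They show that $F^m/H\to\sigma\beta\int KF>0$ at the vertex.

\medskip
\pf Let $\bar u\ge u$ be the solution in $\Gamma$ with datum $u_0$. It satisfies \eqref{upper} and \eqref{flux}.

\step1{The limit of the moment} By \eqref{hunt} and \eqref{phi}, $G_\Omega\rho_R=\varphi_R-\Pi\varphi_R$ is bounded by $CH$ and tends to $H_\Omega$ as $R\to\infty$. Testing \eqref{dual} with $\rho_R$ and using \eqref{flux}, we get $\int u(t)H_\Omega=A$ for all $t$. Let $A_t=\int u(t)H$. By \eqref{PiH} and Proposition \ref{p.semi} (b) with $\psi=h_n$,
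\[
0\le A_t-A=\int u(t)\,\Pi H\le2\int\rho_{R_n}G\bar u(t)+\int u_0h_n .
\]
We let $t\to\infty$, using \eqref{upper}, and then $n\to\infty$. This shows that $A_t\to A$.

\step2{The far field} Let $v$ be the solution in $\Gamma$ with datum $u(T)$. Then $u(T+t)\le v(t)$, so that
\[
\|v(t)-u(T+t)\|_H=A_T-A_{T+t}\le A_T-A .
\]
Theorem \ref{t.asym} and \eqref{shift} give $\limsup_{t\to\infty}\|u(t)-U_A(t)\|_H\le2(A_T-A)$. Letting $T\to\infty$ proves \eqref{far}.

\step3{The potential in the near field} The functions $f_t(y)=t^{N\beta}u(t,t^\beta y)$ are uniformly bounded, and they converge to $U_A(1)$ in $\LL^1_H$. Split $f_t$ at the sphere $|y|=\eta$. By Lemma \ref{l.green} (iv) and scaling, $G(f_t\chi_{\Gamma_\eta})\le C\eta^\theta H$. By part (iii), for $|y|\le\eta/8$,
\[
\frac{G(f_t\chi_{\Gamma\setminus B_\eta})(y)}{H(y)}=\Big(1+O\big((|y|/\eta)^\nu\big)\Big)\int_{\Gamma\setminus B_\eta}Kf_t .
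\]
The last integral converges to $\int_{\Gamma\setminus B_\eta}KU_A(1)=b+O(\eta^\theta)$. As $\eta$ is arbitrary, $Gf_t(y)/H(y)\to b$ when $t\to\infty$ and $y\to0$. In the original variables,
\[
t^{\sigma\beta}Gu(t)(x)=(b+o(1))H(x)\qquad\mbox{as }t\to\infty,\ \ |x|t^{-\beta}\to0 .
\]
Moreover, $t^{\sigma\beta}Gu(t)\le CH$ in all of $\Gamma$ by \eqref{upper}. Then \eqref{hunt} yields, in the same regime and for each fixed $n$,
\begin{equation}\label{Vnear}
\big|t^{\sigma\beta}G_\Omega u(t)-bH_\Omega\big|\le o(1)H+Ch_n .
\end{equation}

\step4{Differentiation in time} Fix a small $\delta>0$. Let $I_\pm$ be the interval with endpoints $t$ and $(1\pm\delta)^{m-1}t$, and let $M_\pm$ be the average of $u^m$ over $I_\pm$. By \eqref{BC},
\[
(1-\delta)^mM_-\le u^m(t)\le(1+\delta)^mM_+ .
\]
By \eqref{dual}, $M_\pm$ are difference quotients of $-G_\Omega u$. So \eqref{Vnear} gives
\[
\big|t^{1+\sigma\beta}M_\pm-\sigma\beta\,b\,H_\Omega\big|\le C\delta H+C\delta^{-1}\big(o(1)H+h_n\big).
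\]
We let $t\to\infty$, then $n\to\infty$, and finally $\delta\to0$, and obtain \eqref{near}. If $\Gamma\setminus\Omega$ is bounded, the term $h_n$ is absent for large $n$, which proves the last assertion.\qed

\section{Appendix. Definitions, complements and computations}

\subsection{Reminder about potential theory}\label{app.pot}

Let $X$ be the isotropic stable process generated by $-(-\Delta)^s$, and $\tau_D$ its exit time from an open set $D\subset\Gamma$. Under our standing assumption the killed process is transient. Its Green function $G_D(x,y)$ is symmetric, positive, and increasing in $D$, and $s$-harmonic functions are continuous. We refer to \cite{BG,BKK} for this background. We use the following known results.

\smallskip
\noindent(P1) For $x\in\Gamma_r$,
\begin{equation}\label{markov}
G(x,y)=G_r(x,y)+\int_{\Gamma\setminus B_r}P_r(x,z)G(z,y)\rd z .
\end{equation}
If $f\ge0$ and $f=P_Rf$ in $\Gamma_R$, then $f=P_rf$ in $\Gamma_r$ for all $r<R$. Both facts follow from the strong Markov property and the Ikeda--Watanabe formula.

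\noindent(P2) \cite[Theorem 3.2]{BB}. There is a locally bounded function $H$, unique up to a factor, which is positive in $\Gamma$, vanishes outside, and is regular $s$-harmonic in every bounded open subset of $\Gamma$. In particular $H=P_rH$ in $\Gamma_r$. It is homogeneous of degree $\gamma\in[0,2s)$.

\noindent(P3) Boundary Harnack inequality in arbitrary open sets, \cite[Theorem 1]{BKK}. There is $C_0=C_0(d,s)>1$ such that
\[
P_r(x,z)P_r(x',z')\le C_0P_r(x,z')P_r(x',z)\qquad\mbox{for }x,x'\in\Gamma_{r/2},\ \ |z|,|z'|>r .
\]
(P4) Kelvin transform, \cite{BoZ}. With $x^*=x/|x|^2$, we have $G(x^*,y^*)=(|x||y|)^{d-2s}G(x,y)$.

\noindent(P5) Domination principle, \cite{BG}. If $g_1,g_2\ge0$ and $G_Dg_1\le G_Dg_2$ a.e.\ on $\{g_1>0\}$, then $G_Dg_1\le G_Dg_2$ in $D$.

\subsection{Proof of Lemma \ref{l.green}}

\step1{One jump estimates} From the definition of $P_r$,
\begin{equation}\label{jump}
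P_r(x,z)\ge\frac{c\,G_r1(x)}{|z|^{d+2s}}\quad\mbox{for }|z|>r,\qquad P_r(x,z)\le\frac{C\,G_r1(x)}{|z|^{d+2s}}\quad\mbox{for }|z|\ge2r .
\end{equation}
The integrals of $H|z|^{-d-2s}$ over $\{r<|z|<2r\}$ and over $\{|z|>2r\}$ are both positive multiples of $r^{-\theta}$. Since $H=P_rH$, we deduce that $G_r1\le Cr^\theta H$ and that $\int_{r<|z|<2r}P_r(x,z)H(z)\rd z\ge cH(x)$. This proves (i), for any choice of $c_\Gamma>0$.

\step2{Decay of the oscillation} We follow the scheme of Bogdan \cite{Bog}. By scaling let $R=1$, and put $q=f/H$. By (P3), unless $f=0$ in $\Gamma_1$, we may normalize $\inf_{\Gamma_{1/2}}q=1$, and then $q\le C_0$ in $\Gamma_{1/2}$. Evaluating $f=P_{1/2}f$ at a fixed point and using \eqref{jump}, we get
\begin{equation}\label{ftail}
\int_{|z|>1/2}f(z)|z|^{-d-2s}\rd z\le C .
\end{equation}
For $x\in\Gamma_{r/2}$ consider the probability measure $\pi^x=H(x)^{-1}P_r(x,z)H(z)\rd z$ on $\Gamma\setminus B_r$, so that $q(x)=\int q\rd\pi^x$. By (P3), $\pi^x-\pi^{x'}\le(1-C_0^{-1})\pi^x$ for $x,x'\in\Gamma_{r/2}$. By Step 1, $\pi^x\le Cr^\theta|z|^{-d-2s}H(z)\rd z$ on $\{|z|\ge2r\}$.

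Let $\omega(r)$ be the oscillation of $q$ in $\Gamma_r$, and let $L\ge2$ and $Lr\le1/2$. We write
\[
q(x)-q(x')=\int\Big(q-\inf_{\Gamma_{Lr}}q\Big)\rd(\pi^x-\pi^{x'})
\]
and split the integral at $|z|=Lr$ and at $|z|=1/2$. Using \eqref{ftail} in the outer region, we find
\[
\omega(r/2)\le(1-C_0^{-1})\,\omega(Lr)+Cr^\theta\int_{Lr}^{1/2}\omega(\xi)\,\xi^{-1-\theta}\rd\xi+Cr^\theta .
\]
Suppose that $\omega(\xi)\le M\xi^\nu$ for $r\le\xi\le1/2$, with $M\ge1$ and $\nu\le\theta/2$. Then
\[
\omega(r/2)\le Mr^\nu L^\nu\big(1-C_0^{-1}+CL^{-\theta}\big).
\]
Choose $L$ so large that the last bracket is less than $1$, and then $\nu$ so small that the right-hand side is at most $M(r/2)^\nu$. Finally choose $M=C_0(4L)^\nu$, so that the bound on $\omega$ holds for $\xi\ge1/(4L)$. Induction on dyadic scales gives $\omega(r)\le Mr^\nu$ for all $r\le1/2$, which is (ii).

\step3{The Green function} By \eqref{markov}, part (ii) applies to $G(x,\cdot)$ with $R=|x|/2$. Hence $K(x):=\lim_{y\to0}G(x,y)/H(y)$ exists, is positive, and satisfies (iii). By scaling, $K$ is homogeneous of degree $2s-N$. Insert (iii) in both sides of (P4) and let $y\to0$ along a ray. We get
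\[
K(y^*)H(x^*)=(|x||y|)^{d-2s}K(x)H(y).
\]
Therefore $K(x)$ is a constant multiple of $|x|^{2s-d}H(x^*)=|x|^{-\sigma}H(x)$, as stated.

It remains to prove (iv). For $|x|\ge8$, part (iii) gives $G\chi_{\Gamma_1}\le CK\le CH$. In $\Gamma_8$, \eqref{markov} and (i) give $G\chi_{\Gamma_1}\le G_81+CP_8K\le CH\le CK$.\qed

\subsection{Construction of the solutions. Proof of Proposition \ref{p.semi}}\label{app.semi}

The construction is the usual implicit time discretization, as in \cite{DPQRV}. We include it because $\Omega$ is neither smooth nor bounded. Let
\[
\EE(v,\zeta)=\frac12\iint\big(v(x)-v(y)\big)\big(\zeta(x)-\zeta(y)\big)J(x-y)\rd x\rd y ,
\]
and let $\FF$ be the completion of $C_c^\infty(\Omega)$ with respect to $\EE$. By transience, $\FF$ is a space of functions. It is stable under Lipschitz maps vanishing at zero, and its bounded elements form an algebra. For $\eta\in C_c^\infty(\Omega)$ we have $G_\Omega\eta\in\FF\cap\LL^\infty$ and $\EE(G_\Omega\eta,\zeta)=\int\eta\zeta$ for all $\zeta\in\FF$, see \cite{FOT}.

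\step1{The elliptic problem} Given $f\in\LL^1\cap\LL^\infty$ and $\varepsilon>0$, the strictly convex functional
\[
\frac\varepsilon2\EE(v,v)+\frac m{m+1}\int|v|^{\frac{m+1}m}-\int fv
\]
has a unique minimizer $v=u^m$ in $\FF\cap\LL^{(m+1)/m}$. We write $u=\mathcal R_\varepsilon f$. The Euler--Lagrange equation is
\begin{equation}\label{EL}
\varepsilon\,\EE(u^m,\zeta)=\int(f-u)\zeta .
\end{equation}
Testing with truncations of $u^m$ gives $\|u\|_\infty\le\|f\|_\infty$ and $\|u\|_1\le\|f\|_1$. Hence \eqref{EL} extends to all bounded $\zeta\in\FF$, and the choice $\zeta=G_\Omega\eta$ shows that
\begin{equation}\label{ELG}
G_\Omega u+\varepsilon u^m=G_\Omega f .
\end{equation}

\step2{A weighted Kato inequality} Let $u_i=\mathcal R_\varepsilon f_i$ and $z=\varepsilon(u_1^m-u_2^m)$. Let $\psi=G_\Omega\eta$ with $0\le\eta\in C_c^\infty(\Omega)$. Take a Lipschitz nondecreasing function $p$ with $0\le p\le1$ and $p=0$ on $(-\infty,0]$, and let $j$ be its primitive vanishing at $0$. Expanding the products gives
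\[
\EE\big(z,p(z)\psi\big)=\EE\big(j(z),\psi\big)+\iint\psi(x)D(x,y)J(x-y)\rd x\rd y,
\]
where $D(x,y)=j(z(y))-j(z(x))-p(z(x))\big(z(y)-z(x)\big)\ge0$ by convexity. Also $\EE(j(z),\psi)=\int j(z)\eta\ge0$. We use \eqref{EL} and let $p\uparrow\chi_{(0,\infty)}$. By Fatou's lemma,
\begin{equation}\label{kato}
\int(u_1-u_2)_+\psi+\iint\chi_{\{z(x)>0\}}\psi(x)z_-(y)J(x-y)\rd x\rd y\le\int(f_1-f_2)_+\psi .
\end{equation}
In particular $G_\Omega(u_1-u_2)_+\le G_\Omega(f_1-f_2)_+$. By monotone convergence, $\int(u_1-u_2)_+\psi\le\int(f_1-f_2)_+\psi$ for every excessive $\psi$, including $\psi=1$.

\step3{Two comparison principles} Suppose that $G_\Omega f_1\le G_\Omega f_2$. By \eqref{ELG}, $G_\Omega(u_1-u_2)\le0$ on $\{u_1>u_2\}$. Then (P5), with $g_1=(u_1-u_2)_+$ and $g_2=(u_1-u_2)_-$, gives $G_\Omega u_1\le G_\Omega u_2$ in $\Omega$.

Next, let $0\le f_1\le f_2$, and suppose that $u_2$ is computed in a larger domain than $u_1$. Then $(u_1^m-u_2^m)_+$ is admissible in both equations \eqref{EL}, and subtracting them gives $u_1\le u_2$.

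\step4{Passage to the limit} By Steps 1 and 2, $\mathcal R_\varepsilon$ is the resolvent of an accretive operator in $\LL^1(\Omega)$ whose closure is $m$-accretive. Its domain is dense, since it contains every $u$ with $u^m\in C_c^\infty(\Omega)$. By the Crandall--Liggett theorem \cite{CL}, the limit
\[
u(t)=\lim_{n\to\infty}(\mathcal R_{t/n})^nu_0
\]
exists in $\LL^1$, locally uniformly in time, and defines a contraction semigroup. This is the \textsl{solution} of \eqref{eq}.

The operator $G_\Omega$ is continuous from $\LL^1$ to $\LL^1_{\rm loc}$. Hence (a), (b), (c) and the monotonicity in the domain follow from their discrete versions above. The scaling properties follow from the uniqueness of $\mathcal R_\varepsilon f$. For (e), we use \eqref{kato} with $f_2=0$ and $\psi=\varphi_R$, and sum over the time steps. We then let $n\to\infty$ and $R\to\infty$, using Fatou's lemma on the left and \eqref{phi} on the right.\qed

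\begin{thebibliography}{99}
\small

\bibitem{BB} {\sc R. Ba\~nuelos, K. Bogdan}, Symmetric stable processes in cones, \textit{Potential Anal.} \textbf{21} (2004), 263--288.

\bibitem{BZ} {\sc G. I. Barenblatt, Ya. B. Zel'dovich}, On dipole-type solutions in problems of nonstationary filtration of gas under polytropic regime, \textit{Prikl. Mat. Mekh.} \textbf{21} (1957), 718--720.

\bibitem{BCr} {\sc P. B\'enilan, M. G. Crandall}, Regularizing effects of homogeneous evolution equations, in \textit{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BG} {\sc R. M. Blumenthal, R. K. Getoor}, \textit{Markov Processes and Potential Theory}, Academic Press, 1968.

\bibitem{Bog} {\sc K. Bogdan}, The boundary Harnack principle for the fractional Laplacian, \textit{Studia Math.} \textbf{123} (1997), 43--80.

\bibitem{BKLP} {\sc K. Bogdan, P. Knosalla, \L. Le\.zaj, D. Pilarczyk}, Self-similar solution for fractional Laplacian in cones, \textit{Electron. J. Probab.} \textbf{29} (2024).

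\bibitem{BKK} {\sc K. Bogdan, T. Kulczycki, M. Kwa\'snicki}, Estimates and structure of $\alpha$-harmonic functions, \textit{Probab. Theory Related Fields} \textbf{140} (2008), 345--381.

\bibitem{BPW} {\sc K. Bogdan, Z. Palmowski, L. Wang}, Yaglom limit for stable processes in cones, \textit{Electron. J. Probab.} \textbf{23} (2018).

\bibitem{BoZ} {\sc K. Bogdan, T. \.Zak}, On Kelvin transformation, \textit{J. Theoret. Probab.} \textbf{19} (2006), 89--120.

\bibitem{BII} {\sc M. Bonforte, P. Ibarrondo, M. Ispizua}, The Cauchy--Dirichlet problem for singular nonlocal diffusions on bounded domains, \textit{Discrete Contin. Dyn. Syst.} \textbf{43} (2023).

\bibitem{BSV} {\sc M. Bonforte, Y. Sire, J. L. V\'azquez}, Existence, uniqueness and asymptotic behaviour for fractional porous medium equations on bounded domains, \textit{Discrete Contin. Dyn. Syst.} \textbf{35} (2015), 5725--5767.

\bibitem{BV} {\sc M. Bonforte, J. L. V\'azquez}, Quantitative local and global a priori estimates for fractional nonlinear diffusion equations, \textit{Adv. Math.} \textbf{250} (2014), 242--284; arXiv:1210.2594.

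\bibitem{BV2} {\sc M. Bonforte, J. L. V\'azquez}, A priori estimates for fractional nonlinear degenerate diffusion equations on bounded domains, \textit{Arch. Ration. Mech. Anal.} \textbf{218} (2015), 317--362.

\bibitem{BQV} {\sc C. Br\"andle, F. Quir\'os, J. L. V\'azquez}, Asymptotic behaviour of the porous media equation in domains with holes, \textit{Interfaces Free Bound.} \textbf{9} (2007), 211--232.

\bibitem{Chang} {\sc D. Chang}, On the well-posedness of porous medium equations on general metric measure spaces, \textit{Preprint} (2026), arXiv:2607.20894.

\bibitem{CQW} {\sc C. Cort\'azar, F. Quir\'os, N. Wolanski}, Near field asymptotics for the porous medium equation in exterior domains. The critical two-dimensional case, \textit{SIAM J. Math. Anal.} \textbf{50} (2018).

\bibitem{CL} {\sc M. G. Crandall, T. M. Liggett}, Generation of semi-groups of nonlinear transformations on general Banach spaces, \textit{Amer. J. Math.} \textbf{93} (1971), 265--298.

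\bibitem{FOT} {\sc M. Fukushima, Y. Oshima, M. Takeda}, \textit{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{GG} {\sc B. H. Gilding, J. Goncerzewicz}, Large-time behaviour of solutions of the exterior-domain Cauchy--Dirichlet problem for the porous media equation with homogeneous boundary data, \textit{Monatsh. Math.} \textbf{150} (2007), 11--39.

\bibitem{HP} {\sc M. A. Herrero, M. Pierre}, The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$, \textit{Trans. Amer. Math. Soc.} \textbf{291} (1985), 145--158.

\bibitem{HV} {\sc J. Hulshof, J. L. V\'azquez}, The dipole solution for the porous medium equation in several space dimensions, \textit{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} \textbf{20} (1993), 193--217.

\bibitem{HJX} {\sc M. Huo, T. Jin, J. Xiong}, Boundary regularity for fractional porous medium-type equations in bounded domains, \textit{Preprint} (2026), arXiv:2610.16113.

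\bibitem{KV} {\sc S. Kamin, J. L. V\'azquez}, Asymptotic behaviour of solutions of the porous medium equation with changing sign, \textit{SIAM J. Math. Anal.} \textbf{22} (1991), 34--45.

\bibitem{KM} {\sc Y. J. Kim, R. J. McCann}, Potential theory and optimal convergence rates in fast nonlinear diffusion, \textit{J. Math. Pures Appl.} \textbf{86} (2006), 42--67.

\bibitem{DPQRV} {\sc A. de Pablo, F. Quir\'os, A. Rodr\'iguez, J. L. V\'azquez}, A general fractional porous medium equation, \textit{Comm. Pure Appl. Math.} \textbf{65} (2012), 1242--1284.

\bibitem{Pierre} {\sc M. Pierre}, Uniqueness of the solutions of $u_t-\Delta\phi(u)=0$ with initial datum a measure, \textit{Nonlinear Anal.} \textbf{6} (1982), 175--187.

\bibitem{Vaz} {\sc J. L. V\'azquez}, Barenblatt solutions and asymptotic behaviour for a nonlinear fractional heat equation of porous medium type, \textit{J. Eur. Math. Soc.} \textbf{16} (2014), 769--803.

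\end{thebibliography}
\end{document}
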